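\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\id#1{\mathfrak{#1}}
\def\dist#1{\lVert #1\rVert}

\begin{document}

\title[Quaternary forms representing one]
{Theta series of quaternion orders and of quaternary forms representing one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the work of Schiemann, a positive definite ternary quadratic form is
determined by its theta series, while a quaternary form need not be.
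Goren and Love showed that the theta series does determine a maximal
order in the quaternion algebra ramified at one prime and at infinity.

We prove that every positive definite integer-valued quaternary form
which represents $1$ is determined by its theta series. The statement
becomes false if $1$ is replaced by $2$. It follows that an arbitrary
order in an arbitrary definite quaternion algebra over $\QQ$ is
determined by its number of elements of each reduced norm.
\end{abstract}

\maketitle

\section*{Introduction}

The problem of recovering a positive definite quadratic form from its
representation numbers goes back to Witt \cite{Witt}, who found two
inequivalent forms in $16$ variables with the same theta series. Milnor
\cite{Milnor} turned them into a pair of isospectral flat tori, and the
number of variables was lowered to $12$ by Kneser \cite{Kneser} and to
$8$ by Kitaoka \cite{Kit77}. In 1990, Schiemann \cite{Sch90} found a pair
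of quaternary forms, of discriminant $1729$ (see also \cite{EN}, and
\cite{CS} for an infinite family). He later proved in \cite{Sch97} that
there are no such pairs in three variables.

Four variables is also the case of the norm forms of quaternion
algebras. In \cite{GL}, Goren and Love proved that a \emph{maximal} order
in the quaternion algebra ramified at a single prime $p$ and at infinity
is determined by its theta series. They point out that this fails for
ideals: for $p=151$, one maximal order has two non-isometric right ideals
with the same theta series. Their argument goes through the ternary
lattice which Gross \cite{Gross} attached to an order. For general
orders, Luo, Wang and Zhou \cite{LWZ} recently deduced from Schiemann's
theorem that the theta series of this \emph{ternary} lattice determines
the order. To our knowledge, it has remained open whether the theta
series of a general order itself suffices.

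The norm form of an order represents $1$. Quaternary forms with this
property and prime discriminant were studied by Kitaoka \cite{Kit73},
and by Hsia and Hung \cite{HH}, who worked with their theta series of
degree two. Our aim is to show that representing $1$ is enough for the
ordinary theta series to determine the form, whatever the discriminant.

Let $L$ be a quaternary lattice with an integer-valued form $Q$, and let
$e\in L$ satisfy $Q(e)=1$. Gross's construction gives a ternary lattice
$G$ orthogonal to $e$, which determines $L$. The representation numbers
are related by
\[
  r_L(n)=\sum_{t\in\ZZ} r_G(4n-t^2).
\]
Each $n$ brings one equation and two new unknowns, $r_G(4n)$ and
$r_G(4n-1)$, so we cannot solve for the theta series of $G$. We pass
instead to the dual lattices, whose theta series are related to the
original ones by Poisson summation (compare the second lecture of
\cite{Conway}). In Section~\ref{sec:lattices} we observe that the vectors
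of norm less than $1$ in the dual of $L$ are orthogonal to $e$. They
therefore lie in a rescaled dual $M$ of $G$, and we obtain an initial
segment of the theta series of $M$. The proof consists in showing that
this segment is long enough.

An explicit form of Schiemann's theorem does this when the successive
minima of $M$ are all small. A large discriminant does not guarantee
that they are, and there are two infinite families of lattices to be
treated by other means. In the first one, $L$ contains a binary
sublattice of very small discriminant. We show in Section~\ref{sec:glue}
that the integrality of $Q$ then dictates how this sublattice is glued to
its complement. In the second one, $M$ has a very short vector. In
Section~\ref{sec:lines} we split $M$ into lines parallel to that vector,
and recover the contribution of each of the first few lines separately.

Section~\ref{sec:main} puts the cases together. The estimate which shows
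that no other case is left is an elementary piece of reduction theory,
and we give it in the appendix.

\begin{theoremA}[Theorem~\ref{thm:main}]
Let $Q$ be a positive definite integer-valued quadratic form in four
variables which represents $1$. Every positive definite quaternary form
with the same theta series as $Q$ is equivalent to $Q$ under
$\mathrm{GL}_4(\ZZ)$.
\end{theoremA}

\begin{corollaryB}[Corollary~\ref{cor:orders}]
Two orders in definite quaternion algebras over $\QQ$ have the same theta
series if and only if they are isomorphic.
\end{corollaryB}

The two forms of \cite{Sch90} represent $2$, so $1$ cannot be replaced by
$2$ in Theorem~A. In geometric terms, a flat $4$-torus whose eigenvalues
are all integer multiples of the first positive one is determined, among
flat tori, by its spectrum. We also deduce that the diagonal entries of
the Brandt matrices determine an ideal class up to bilateral ideals
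(Corollary~\ref{cor:brandt}), and that a quaternary lattice of squarefree
level which has a reflection is determined by its theta series
(Corollary~\ref{cor:reflection}).

We rely on two published computer-assisted results of Schiemann, stated
as Theorems~\ref{thm:ternary} and~\ref{thm:1729}. The second one is
needed only for discriminants below $1667$. No further machine
computation is used.

\section{Lattices, duality and unit vectors}
\label{sec:lattices}

By a lattice we mean a discrete subgroup $L$ of a Euclidean space. The
\emph{norm} of a vector is $Q(x)=x\cdot x$. We write $r_L(t)$ for the
number of vectors of $L$ of norm $t$, and $\theta_L=\sum_t r_L(t)\,q^t$.
We denote by $\det L$ the determinant of the matrix $(v_i\cdot v_j)$ of a
basis, by $s_i(L)$ the successive minima of $Q$ on $L$, and by
\[
  L^\#:=\{y\in L\otimes\RR \;:\; y\cdot L\subseteq\ZZ\}
\]
the dual lattice. We call $L$ \emph{integral} if $Q(L)\subseteq\ZZ$; then
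$2x\cdot y\in\ZZ$ for $x,y\in L$. The \emph{discriminant} of an integral
quaternary lattice is $d=\det(2v_i\cdot v_j)=16\det L$. A \emph{unit
vector} is a vector of norm $1$.

We will use the following standard facts.
\begin{enumerate}
\item[(F1)] If $N$ is a primitive sublattice of $L$, and $\Pi$ is the
  orthogonal projection of $L$ to $N^\perp$, then
  $\Pi^\#=L^\#\cap N^\perp$. This lattice has determinant
  $\det N/\det L$.
\item[(F2)] A binary lattice $\Lambda$ is determined by $s_1$, $s_2$ and
  $\det\Lambda$, and $s_1s_2\le\frac43\det\Lambda$. Its dual is isometric
  to $\Lambda$ with the form $Q/\det\Lambda$.
\item[(F3)] Every point of $\RR u_1+\RR u_2$ is congruent modulo
  $\ZZ u_1+\ZZ u_2$ to a point of norm at most
  $\frac14(Q(u_1)+Q(u_2))$.
\end{enumerate}

We say that two lattices \emph{agree below} $T$ if they have the same
number of vectors of norm $t$ for every $t<T$. Note that $s_1$ is the
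least positive norm, and $s_2$ is the least $t$ at which the
representation numbers differ from those of a rank one lattice of minimum
$s_1$. Setting $s_2=\infty$ in rank one, we obtain:
\begin{enumerate}
\item[(F4)] If two lattices agree below $T$, and one of them has $s_i<T$
  with $i\in\{1,2\}$, then both have the same $s_i$.
\end{enumerate}

\begin{lemma}\label{lem:dual}
Let $L$ be an integral quaternary lattice with a unit vector, and let
$L'$ be a quaternary lattice with $\theta_{L'}=\theta_L$.
\begin{enumerate}
\item $L'$ is integral, has a unit vector, and has the same discriminant
  as $L$. Moreover $\theta_{L^\#}=\theta_{L'^\#}$.
\item A vector $y\in L^\#$ with $Q(y)<1$ is orthogonal to every unit
  vector of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions are read off the theta series. The growth of the
number of vectors of norm at most $X$ determines $\det L$, and Poisson
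summation then determines $\theta_{L^\#}$. For (2), if $e$ is a unit
vector, then $y\cdot e$ is an integer of absolute value less than $1$.
\end{proof}

\subsection{Two ternary lattices}
Until the end of the proof of Theorem~\ref{thm:main}, $L$ and $L'$ are as
in Lemma~\ref{lem:dual}, and $d$ is their discriminant. Fix a unit vector
$e\in L$ and define
\[
  G:=\{2v-(2v\cdot e)\,e \;:\; v\in L\},\qquad M:=2\,G^\#.
\]
We also fix a unit vector of $L'$, and mark with a prime the objects
attached to $L'$. When $L$ is a quaternion order and $e=1$, the lattice
$G$ is the one used in \cite{Gross}, and $M$ is up to scaling the ternary
lattice whose even Clifford algebra is $L$ (see
\cite[Chapter~22]{Voight}).

\begin{proposition}\label{prop:GM}\
\begin{enumerate}
\item The inner products in $G$ are integers, its norms are congruent to
  $0$ or $3$ modulo $4$, and $\det G=4d$.
\item If $G\simeq G'$ then $L\simeq L'$. Also
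  \begin{equation}\label{eq:rL}
    r_L(n)=\sum_{t\in\ZZ} r_G(4n-t^2).
  \end{equation}
\item $M=L^\#\cap e^\perp$. The lattices $M$ and $M'$ have determinant
  $16/d$ and agree below $1$.
\item If $u\in M$ is primitive, then $\det(G\cap u^\perp)=d\,Q(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x_i=2v_i-t_ie$ with $v_i\in L$ and $t_i=2v_i\cdot e\in\ZZ$. Then
$x_1\cdot x_2=4v_1\cdot v_2-t_1t_2$, and in particular
$Q(x_1)=4Q(v_1)-t_1^2$. The projection of $L$ to $e^\perp$ is
$\frac12G$, and it has determinant $d/16$. This proves (1). It also shows
that $t_1\equiv Q(x_1)\pmod 2$. Since $e\in L$, we get
\[
  L=\{\tfrac12(x+te)\;:\;x\in G,\ t\in\ZZ,\ t\equiv Q(x)\pmod 2\},
\]
which gives (2). Part (3) follows from (F1) and Lemma~\ref{lem:dual}. For
(4), the vector $u/2$ is primitive in $G^\#$, so (F1) gives
$Q(u/2)=\det(G\cap u^\perp)/4d$.
\end{proof}

\begin{remark}\label{rem:seven}
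By \eqref{eq:rL}, $r_L(1)=2+2r_G(3)+r_G(4)$. Hence if $r_L(1)=2$, every
non-zero vector of $G$ or $G'$ has norm at least $7$.
\end{remark}

\subsection{The results of Schiemann}
For a ternary lattice with successive minima $s_1\le s_2\le s_3$, put
\[
  T(M):=\min\bigl\{3s_3,\ \tfrac{14}{9}s_1+s_2+s_3\bigr\}.
\]

\begin{theorem}[{Schiemann \cite[\S4]{Sch97}}]\label{thm:ternary}
Let $M_1$ and $M_2$ be ternary lattices with the same determinant. If
$r_{M_1}(t)=r_{M_2}(t)$ for all $t\le\max\{T(M_1),T(M_2)\}$, then
$M_1\simeq M_2$.
\end{theorem}

Schiemann's bound for forms of equal determinant is the minimum of a
longer list of linear expressions, of which we have kept two. We will
only use that $T(M)\le\min\{3s_3,\,2s_1+s_2+s_3\}$.

\begin{theorem}[{Schiemann \cite{Sch90}; see also \cite{EN}}]
\label{thm:1729}
Two integral quaternary lattices of discriminant less than $1729$ which
have the same theta series are isometric.
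\end{theorem}

\section{Gluing along small sublattices}
\label{sec:glue}

We use the usual description of a lattice by glue vectors (see
\cite[Chapter~4]{SPLAG}). For an integral lattice $N$, let
$N^\vee:=\frac12N^\#$. It contains $N$, and $Q$ induces a map
$N^\vee/N\to\QQ/\ZZ$. Let $N_D$ be the binary lattice of the principal
form of discriminant $-D$, and let $A$ be the lattice of the form
$X^2+Y^2+Z^2+XY+YZ$.

\begin{definition}
A lattice is \emph{small} if it is isometric to one of
\[
  N_3,\quad N_4,\quad N_7,\quad N_8,\quad N_{11},\qquad
  \ZZ^3,\quad N_3\perp\ZZ,\quad A.
\]
\end{definition}

\begin{lemma}\label{lem:small}
Let $N$ be small. Two elements of $N^\vee/N$ with the same norm in
$\QQ/\ZZ$ are conjugate under $O(N)$. If $N$ is binary, there is a single
involution $\tau\in O(N)$ such that any two such elements are equal or
are exchanged by $\tau$.
\end{lemma}

\begin{proof}
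We go through the list.
\begin{itemize}
\item For $N_D$ with $D=3,7,11$, the group is cyclic of prime order $D$,
  and the norm of a generator has order $D$ in $\QQ/\ZZ$. So the norm
  determines an element up to sign, and we take $\tau=-1$.
\item For $N_8$, with form $X^2+2Y^2$, the class of $(i/2,j/4)$ has norm
  $i^2/4+j^2/8$. The pairs $(i,j)=(0,0)$, $(0,\pm1)$, $(1,0)$,
  $(1,\pm1)$, $(0,2)$, $(1,2)$ give
  $0,\frac18,\frac14,\frac38,\frac12,\frac34$. Again we take $\tau=-1$.
\item For $N_4=\ZZ^2$ and for $\ZZ^3$, a class with $j$ non-integral
  coordinates has norm $j/4$. So the norm determines it up to a
  permutation of the coordinates. For $N_4$ we let $\tau$ exchange the
  two coordinates.
\item For $N_3\perp\ZZ$ the classes up to sign have norms
  $0,\frac13,\frac14,\frac7{12}$, and for $A$ they have norms
  $0,\frac38,\frac12$. \qedhere
\end{itemize}
\end{proof}

In particular only the zero class has integral norm. Hence a small
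lattice is primitive in every integral lattice that contains it.

\begin{lemma}\label{lem:glue}
Let $N\subset L$ and $N'\subset L'$ be isometric small sublattices. If
$L^\#\cap N^\perp\simeq L'^\#\cap N'^\perp$, then $L\simeq L'$.
\end{lemma}

\begin{proof}
By (F1) we may identify $N$ with $N'$, and the projections of $L$ and
$L'$ to their orthogonal complements with one lattice $\Pi$. The
projection of $L$ to $N\otimes\RR$ lies in $N^\vee$. Since $N$ is
primitive, there is a homomorphism $\gamma\colon\Pi\to N^\vee/N$ with
\[
  L=\{v+y\;:\;y\in\Pi,\ v\in\gamma(y)\}.
\]
Define $\gamma'$ in the same way. Both lattices are integral, so
\[
  Q(\gamma(y))\equiv-Q(y)\equiv Q(\gamma'(y))\pmod\ZZ
\]
for every $y\in\Pi$. It is enough to find $g\in O(N)$ with
$\gamma'=g\gamma$.

If $N$ is ternary, apply Lemma~\ref{lem:small} to the images of a
generator of $\Pi$. If $N$ is binary, the same lemma shows that $\Pi$ is
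the union of $\ker(\gamma'-\gamma)$ and $\ker(\gamma'-\tau\gamma)$. A
group is not the union of two proper subgroups, so $\gamma'=\gamma$ or
$\gamma'=\tau\gamma$.
\end{proof}

\subsection{Several unit vectors}

\begin{proposition}\label{prop:roots}
If $r_L(1)>2$ and $d>16$, then $L\simeq L'$.
\end{proposition}

\begin{proof}
Let $N$ be the sublattice generated by the unit vectors of $L$. Four
independent unit vectors would give $\det L\le1$, that is $d\le16$. So
$N$ is a rescaled root lattice of rank $2$ or $3$. In rank $2$ it is
$N_4$ or $N_3$, with $4$ or $6$ unit vectors. In rank $3$ it is $\ZZ^3$,
$N_3\perp\ZZ$ or $A$, with $6$, $8$ or $12$ unit vectors. Thus $N$ is
small, and it is determined by its rank and by $r_L(1)$.

Let $\Lambda=L^\#\cap N^\perp$. By Lemma~\ref{lem:dual}, $\Lambda$ and
$\Lambda'$ agree below $1$. We claim that $s_2(\Lambda)<1$ when $N$ has
rank $2$. Let $\Pi=\Lambda^\#$ be the projection of $L$ to $N^\perp$. By
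(F3), a non-zero $y\in\Pi$ is the projection of some $v\in L$ with
$Q(v)\le Q(y)+\frac12$. As $v\notin N$, we have $Q(v)\ge2$. Hence
$s_1(\Pi)\ge\frac32$, and (F2) gives
\[
  s_2(\Lambda)=\frac{s_2(\Pi)}{\det\Pi}\le\frac{4}{3\,s_1(\Pi)}\le\frac89.
\]

The claim applies to $L'$ as well. By (F4), $\Lambda$ and $\Lambda'$ have
the same rank, and therefore $N\simeq N'$. By (F1) we then have
$\det\Lambda=\det\Lambda'$. If $\Lambda$ has rank one, this gives
$\Lambda\simeq\Lambda'$. If it has rank two, the same conclusion follows
from (F4) and (F2). Now apply Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Binary sublattices of discriminant $-7$, $-8$ and $-11$}

\begin{proposition}\label{prop:binary}
Suppose that $r_L(1)=2$, $d\ge1667$ and $s_1(M)^2\ge16/d$. If $G$ has a
non-zero vector of norm at most $11$, then $L\simeq L'$.
\end{proposition}

\begin{proof}
Let $x$ be such a vector and $D=Q(x)$. By Remark~\ref{rem:seven},
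$D\in\{7,8,11\}$. For $t\equiv D\pmod 2$, the vectors $e$ and
$\frac12(x+te)$ generate a sublattice $N\simeq N_D$ of $L$. The lattice
\[
  \Lambda=L^\#\cap N^\perp=M\cap x^\perp
\]
has determinant $4D/d$, and $s_1(\Lambda)\ge s_1(M)\ge4/\sqrt d$. Since
$D^2\le121<3\sqrt d$, we get from (F2) that
\[
  s_2(\Lambda)\le\frac{4D}{3\sqrt d}<\frac4D<1.
\]
On the other hand, if $m\in M$ is not in $\Lambda$, then $m\cdot x$ is a
non-zero even integer, so $Q(m)\ge4/D$. It follows that
\begin{equation}\label{eq:minima}
  s_i(\Lambda)=s_i(M)=s_i(M')\qquad(i=1,2),
\end{equation}
the last equality by (F4).

Next we show that $G'$ also has a vector of norm $D$. By
Proposition~\ref{prop:GM}(4), every binary sublattice of $G$ or $G'$ has
determinant at least $d\,s_1(M)\ge4\sqrt d>144$. So in each of these
lattices the vectors of norm at most $12$ are collinear. By
Remark~\ref{rem:seven}, the non-zero ones form at most one pair of
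opposite vectors. Formula \eqref{eq:rL} reads
\[
  r_L(2)=r_G(8)+2r_G(7),\qquad r_L(3)=r_G(12)+2r_G(11)+2r_G(8),
\]
and likewise for $L'$. Thus $(r_L(2),r_L(3))$ is $(4,0)$, $(2,4)$,
$(0,4)$ or $(0,2)$ when that pair has norm $7$, $8$, $11$ or $12$, and it
is $(0,0)$ when there is no such pair. These five values are distinct, so
$G'$ has a vector of norm $D$.

The first paragraph now applies to $L'$, and gives $N'\simeq N_D$ and a
binary lattice $\Lambda'$ of determinant $4D/d$ satisfying
\eqref{eq:minima}. By (F2) we have $\Lambda\simeq\Lambda'$, and
Lemma~\ref{lem:glue} finishes the proof.
\end{proof}

\section{Splitting the dual lattice into lines}
\label{sec:lines}

In this section we assume that $d>16$, and that $s:=s_1(M)$ satisfies
\begin{equation}\label{eq:short}
  s^2<16/d.
\end{equation}
Then $s<1$, so $s_1(M')=s$ as well. Choose $u\in M$ of norm $s$, and let
$B:=G\cap u^\perp$. By Proposition~\ref{prop:GM}(4), both $B$ and $B'$
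have determinant $\delta:=ds$, and \eqref{eq:short} says that
\begin{equation}\label{eq:gap}
  s/4<4/\delta.
\end{equation}

Since $u/2$ is primitive in $G^\#$, some vector of $G$ has inner product
$2$ with $u$. Write it as $\beta+2u/s$ with $\beta\in B\otimes\RR$, so
that
\[
  G=B+\ZZ\,(\beta+2u/s).
\]
The inner products in $G$ are integers, hence $B\subseteq B^\#$ and
$\beta\in B^\#$. To prove that $G\simeq G'$, it suffices to find an
isometry $B\to B'$ which takes $\beta$ to $\beta'$ modulo $B'$.

The lattice $M=2G^\#$ is the disjoint union of the \emph{lines}
\[
  \ell_y:=\{2y+(n-y\cdot\beta)\,u\;:\;n\in\ZZ\},\qquad y\in B^\#.
\]
Put $k(y):=\delta\,Q(y)$. By (F2), $B^\#$ with the form $k$ is isometric
to $B$, so $k$ takes integer values. We write $\dist{\alpha}$ for the
distance from a real number $\alpha$ to the nearest integer. The norms on
$\ell_y$ are
\begin{equation}\label{eq:line}
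  4k(y)/\delta+s\,(n-\dist{y\cdot\beta})^2,\qquad n\in\ZZ.
\end{equation}

\begin{lemma}\label{lem:lines}
Let $j$ be a positive integer with $4(j+1)\le\delta$. The multiset
\[
  \{\,\dist{y\cdot\beta}\;:\;y\in B^\#,\ k(y)=j\,\}
\]
is the same for $L$ and for $L'$. This remains true if $y$ is restricted
to the primitive vectors of $B^\#$.
\end{lemma}

\begin{proof}
The least norm on $\ell_y$ is $m(y)=4k(y)/\delta+s\dist{y\cdot\beta}^2$.
By \eqref{eq:gap},
\[
  4k(y)/\delta\le m(y)<4(k(y)+1)/\delta.
\]
Hence $m(y)$ determines $k(y)$ and $\dist{y\cdot\beta}$, and with them
all the norms \eqref{eq:line}. It does so by a rule which depends only on
$s$ and $\delta$, and is thus the same for $L$ and $L'$.

We claim that for every $m<1$, the lattices $M$ and $M'$ have the same
number of lines with least norm $m$. Otherwise, take the least $m$ for
which this fails. The lines with a smaller least norm contribute equally
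to $r_M(m)$ and to $r_{M'}(m)$. Those with a larger least norm contribute
nothing. Each line with least norm $m$ contributes the same positive
amount. So $r_M(m)\neq r_{M'}(m)$, which contradicts
Proposition~\ref{prop:GM}(3).

If $k(y)=j$ and $4(j+1)\le\delta$, then $m(y)<1$, so the first assertion
follows. The second follows from the first by induction on $j$, because
$\dist{ny\cdot\beta}$ depends only on the integer $n$ and on
$\dist{y\cdot\beta}$.
\end{proof}

\begin{proposition}\label{prop:lines}
If $r_L(1)=2$, $d>16$ and $s_1(M)^2<16/d$, then $L\simeq L'$.
\end{proposition}

\begin{proof}
Choose a reduced basis $x_1,x_2$ of $B$, labelled so that
\[
  Q(x_1)=D_2,\quad Q(x_2)=D_1,\quad x_1\cdot x_2=b,\qquad
  0\le2b\le D_1\le D_2.
\]
Here $b$ is an integer, and $D_1\ge7$ by Remark~\ref{rem:seven}. Let
$y_1,y_2$ be the dual basis of $B^\#$, and let $y_3=-y_1-y_2$. Then
\begin{equation}\label{eq:selling}
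  k(n_1y_1+n_2y_2)=(D_1-b)\,n_1^2+(D_2-b)\,n_2^2+b\,(n_1-n_2)^2,
\end{equation}
so $y_1,y_2,y_3$ have values $D_1\le D_2\le D_3$, where
$D_3:=D_1+D_2-2b$.

We have
\[
  \delta=D_1D_2-b^2\ge\tfrac34D_1D_2\ge\tfrac{21}4D_2\ge4(D_2+1).
\]
By Lemma~\ref{lem:lines}, the forms $k$ and $k'$ take each value up to
$D_2$ equally often. So $B$ and $B'$ have the same successive minima.
They also have the same determinant, and we identify them by (F2). It
remains to show that $\beta$ and $\beta'$ are conjugate under $O(B)$ in
$B^\#/B$.

By \eqref{eq:selling}, a primitive vector other than
$\pm y_1,\pm y_2,\pm y_3$ has value at least $D_3+b$. Note also that a
permutation of $y_1,y_2,y_3$ which preserves their values extends to an
isometry. We distinguish two cases.

\smallskip
\noindent$\bullet$ \emph{First case: $b\ge2$.} We have
\[
  \delta-4(D_3+1)=(D_1-4)(D_2-4)-(b-4)^2-4.
\]
This is positive. For $2\le b\le6$ it is at least $9-4-4$, and for $b>6$
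it is at least $(2b-4)^2-(b-4)^2-4$. So Lemma~\ref{lem:lines} applies to
every $j\le D_3$. The primitive vectors with these values are exactly the
$\pm y_i$. After applying an isometry to $\beta'$, we may therefore
assume that
\[
  y_i\cdot\beta'\equiv\epsilon_i\;y_i\cdot\beta\pmod\ZZ,
  \qquad\epsilon_i=\pm1,
\]
for $i=1,2,3$. Two of the three signs are equal, and any two of the $y_i$
form a basis of $B^\#$. Hence $\beta'\equiv\pm\beta\pmod B$.

\smallskip
\noindent$\bullet$ \emph{Second case: $b\le1$.} Now $D_3>D_2$, and the
primitive vectors of value at most $D_2$ are $\pm y_1,\pm y_2$. As
before, we may assume the above congruences for $i=1,2$. Replacing
$\beta'$ by $-\beta'$ if necessary, we take $\epsilon_1=1$. If
$\epsilon_2=1$ we are done, so suppose that $\epsilon_2=-1$. If $b=0$,
the reflection in $x_2$ lies in $O(B)$ and takes $\beta'$ to $\beta$
modulo $B$. If $b=1$, we use that
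\[
  \beta-\beta'\equiv2(y_2\cdot\beta)\,x_2\pmod B.
\]
The left hand side is in $B^\#$, hence so is the right hand side. Its
inner product with $x_1$ is $2(y_2\cdot\beta)$, which must then be an
integer. Therefore $\beta\equiv\beta'\pmod B$.

\smallskip
In both cases $G\simeq G'$, and so $L\simeq L'$ by
Proposition~\ref{prop:GM}(2).
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:main}

\begin{lemma}\label{lem:height}
If every non-zero vector of $G$ has norm at least $12$, the successive
minima of $M$ satisfy $s_3\le\frac13+\frac14(s_1+s_2)$.
\end{lemma}

\begin{proof}
Let $u_1,u_2\in M$ be independent vectors of norms $s_1,s_2$, and let $x$
be a primitive vector of $G$ orthogonal to both. Choose $m\in M$ with
$m\cdot x=2$. Its component along $x$ has norm $4/Q(x)\le\frac13$. By
(F3), after changing $m$ by an element of $\ZZ u_1+\ZZ u_2$, its other
component has norm at most $\frac14(s_1+s_2)$. As $u_1,u_2,m$ are
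independent, $s_3\le Q(m)$.
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $L$ be an integral quaternary lattice with a unit vector. If $L'$ is
a quaternary lattice with $\theta_{L'}=\theta_L$, then $L'\simeq L$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dual} the hypotheses are symmetric in $L$ and $L'$. By
Theorem~\ref{thm:1729} we may assume that $d\ge1667$, and by
Proposition~\ref{prop:roots} that $r_L(1)=2$.

If $s_1(M)^2<16/d$, we conclude by Proposition~\ref{prop:lines}. If
$s_1(M)^2\ge16/d$ and $G$ has a non-zero vector of norm at most $11$, we
conclude by Proposition~\ref{prop:binary}. The same holds with $L$ and
$L'$ exchanged. In the remaining case, Lemma~\ref{lem:height} shows that
each of $M$ and $M'$ satisfies
\[
  s_1^2\ge\det M,\qquad s_3\le\tfrac13+\tfrac14(s_1+s_2),\qquad
  \det M=\frac{16}{d}\le\frac{16}{1667}<\frac7{729}.
\]
By Proposition~\ref{prop:estimate} of the appendix, $T(M)<1$ and
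$T(M')<1$. Since $M$ and $M'$ have the same determinant and agree below
$1$, Theorem~\ref{thm:ternary} gives $M\simeq M'$. Taking duals we get
$G\simeq G'$, and hence $L\simeq L'$.
\end{proof}

\subsection{Quaternion orders}
An order in a definite quaternion algebra over $\QQ$ is an integral
quaternary lattice for the reduced norm, and $1$ is a unit vector.

\begin{corollary}\label{cor:orders}
Let $R$ and $R'$ be orders in definite quaternion algebras over $\QQ$. If
$\theta_R=\theta_{R'}$, then $R$ and $R'$ are isomorphic rings.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} there is an isometry $f\colon R\to R'$. The
element $f(1)$ has norm $1$, so it is a unit of $R'$. Multiplying $f$ by
its inverse, we may assume that $f(1)=1$. Then $f$ induces an isometry
between the spaces of real quaternions of trace zero. The product of two
such quaternions is $xy=-x\cdot y+x\times y$, and an isometry preserves
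the vector product up to a fixed sign. So $f$ is an isomorphism or an
anti-isomorphism. In the second case we compose it with conjugation,
which preserves $R'$.
\end{proof}

Fix an order $R$, and let $\id a_1,\dots,\id a_h$ represent the classes
of locally principal left $R$-ideals. If $R_i$ is the right order of
$\id a_i$, the $i$-th diagonal entry of the $m$-th Brandt matrix is
$b_{ii}(m)=r_{R_i}(m)/r_{R_i}(1)$.

\begin{corollary}\label{cor:brandt}
We have $b_{ii}(m)=b_{jj}(m)$ for all $m\ge1$ if and only if $\id a_j$ is
in the class of $\id m\,\id a_i$ for some locally principal bilateral
$R$-ideal $\id m$.
\end{corollary}

\begin{proof}
If $\id a_j=\id m\,\id a_i\,x$, then $R_j=x^{-1}R_i\,x$ and the entries
agree. Conversely, suppose that they agree. The orders $R_i$ and $R_j$
are locally isomorphic, so they have the same discriminant, and
asymptotically the same number of elements of norm at most $X$. This
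forces $r_{R_i}(1)=r_{R_j}(1)$, hence $\theta_{R_i}=\theta_{R_j}$. By
Corollary~\ref{cor:orders} and the Skolem--Noether theorem,
$R_j=x^{-1}R_i\,x$ for some non-zero $x$ in the algebra. Then $\id a_j$
and $\id a_ix$ have the same right order, and we take
$\id m=\id a_j(\id a_ix)^{-1}$.
\end{proof}

\subsection{Lattices with a reflection}
The \emph{level} of an integral lattice $L$ is the least positive integer
$n$ with $nQ(L^\vee)\subseteq\ZZ$.

\begin{corollary}\label{cor:reflection}
Let $L$ be an integral quaternary lattice of squarefree level such that
$O(L)$ contains a reflection. If $L'$ is a quaternary lattice with
$\theta_{L'}=\theta_L$, then $L'\simeq L$.
\end{corollary}

\begin{proof}
The lattice $L'$ is integral, and by Poisson summation it has the same
level $n$ as $L$. Suppose that the reflection is in the primitive vector
$v\in L$, and let $m=Q(v)$. Then $2x\cdot v/m\in\ZZ$ for all $x\in L$, so
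$v/m\in L^\vee$. This vector has norm $1/m$, hence $m\mid n$.

Let $L_m$ be the lattice $L^\vee\cap m^{-1}L$ with the form $mQ$. It is
integral, because both $nQ$ and $m^2Q$ take integer values on it and
$\gcd(n,m^2)=m$. It contains the unit vector $v/m$. The Atkin--Lehner
operator $W_m$ of level $n$ takes the theta series of any integral
quaternary lattice $K$ of level $n$ to a non-zero multiple of
$\theta_{K_m}$ (see \cite{Quebbemann}). Comparing constant terms, we get
$\theta_{L_m}=\theta_{L'_m}$, so there is an isometry $L_m\to L'_m$ by
Theorem~\ref{thm:main}. The lattice $L_m$ coincides with $L$ at the
primes not dividing $m$, and with $L^\vee$ at the others. The same holds
for $L'$. Hence this isometry takes $L$ to $L'$.
\end{proof}

\appendix
\section{Reduced ternary forms}

Here $M$ is any ternary lattice, and $a\le b\le c$ are its successive
minima. Put
\[
  \varphi(a,b,c):=abc-\tfrac14ab^2-\tfrac14a^2c.
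\]
We need a known refinement of the inequality $abc\le2\det M$, which goes
back to Oppenheim (see \cite{Barnes}). We include its short proof.

\begin{lemma}\label{lem:oppenheim}
$\det M\ge\varphi(a,b,c)$.
\end{lemma}

\begin{proof}
In a Minkowski reduced basis the form is
\[
  aX^2+bY^2+cZ^2+rYZ+sXZ+tXY,
\]
with $|r|\le b$ and $|s|,|t|\le a$. After changing signs, we may assume
that $r,s,t$ are all non-negative or all non-positive. Since
$4\det M=4abc-E$ with $E=ar^2+bs^2+ct^2-rst$, we have to show that
$E\le ab^2+a^2c$.

Suppose that $r,s,t\ge0$. As $E$ is convex in each of these variables, it
suffices to check the vertices of $[0,b]\times[0,a]\times[0,a]$. The
values there are $0$, $ab^2$, $a^2b$, $a^2c$, $ab^2+a^2b$, $a^2b+a^2c$
and (twice) $ab^2+a^2c$, and all of them satisfy the bound.

In the other case, replace $r,s,t$ by their absolute values, so that
$E=ar^2+bs^2+ct^2+rst$. The value of the form at $(1,1,1)$ is at least
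$c$, which gives $r+s+t\le a+b$. If $s+t\le a$, then
$E\le ab^2+c(s+t)^2\le ab^2+a^2c$. Otherwise let $\kappa=s+t-a$, so that
$0<\kappa\le a$ and $r\le b-\kappa$. From $(a-s)(a-t)\ge0$ we get
$st\ge a\kappa$. Using also $ct^2\le bt^2+(c-b)a^2$, we find
\begin{align*}
  E&\le a(b-\kappa)^2+b(a+\kappa)^2-(b+\kappa)\,st+(c-b)a^2\\
   &\le ab^2+a^2c-b\kappa(a-\kappa)\le ab^2+a^2c.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:concave}
The function $\log\varphi$ is concave on the cone $0<a\le b\le c$.
\end{lemma}

\begin{proof}
We have $\varphi=a\psi$, where $\psi=c\,(c-\frac a4)-(c-\frac b2)^2$ is a
quadratic form of signature $(1,2)$. It is positive on the given convex
cone, which therefore lies in one component of $\{\psi>0\}$. There
$\sqrt\psi$ is concave, by the reversed Cauchy--Schwarz inequality. Hence
$\log\varphi=\log a+2\log\sqrt\psi$ is concave.
\end{proof}

\begin{proposition}\label{prop:estimate}
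Suppose that $a^2\ge\det M$, that $c\le\frac13+\frac14(a+b)$, and that
$\det M<\frac7{729}$. Then $\min\{3c,\,2a+b+c\}<1$.
\end{proposition}

\begin{proof}
Assume on the contrary that $c\ge\frac13$ and $2a+b+c\ge1$. Together with
the upper bound for $c$, the last inequality gives $27a+15b\ge8$.

We first show that $a\ge\frac1{12}$. If not, then $b>\frac{23}{60}$. By
Lemma~\ref{lem:oppenheim} we have $a^2\ge\varphi(a,b,c)$, and so
\[
  a\ge bc-\tfrac14b^2-\tfrac14ac\ge\tfrac14c\,(3b-a)
  >\tfrac14\cdot\tfrac{23}{60}\cdot\tfrac{64}{60}>\tfrac1{12},
\]
a contradiction. Thus $(a,b,c)$ lies in the polytope defined by
\begin{gather*}
  \text{(i) } a\ge\tfrac1{12},\qquad
  \text{(ii) } a\le b,\qquad
  \text{(iii) } b\le c,\qquad
  \text{(iv) } c\ge\tfrac13,\\
  \text{(v) } 2a+b+c\ge1,\qquad
  \text{(vi) } c\le\tfrac13+\tfrac14(a+b).
\end{gather*}
It is bounded, since (ii), (iii) and (vi) give $c\le\frac23$.

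No point of the polytope gives equality in both (i) and (ii), in both (i)
and (iv), or in both (iv) and (vi). This leaves ten triples of equalities
which could define a vertex. The triple (ii), (iii), (v) gives
$c=\frac14$, and the triple (iii), (v), (vi) gives $a=\frac1{24}$, so
both are excluded. The other eight are listed below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{equalities}&(a,b,c)&\varphi(a,b,c)\\ \hline
\text{(ii), (iv), (v)}&(2,2,3)/9&7/729\\
\text{(ii), (v), (vi)}&(4,4,9)/21&92/9261\\
\text{(i), (iii), (v)}&(1,5,5)/12&35/3456\\
\text{(i), (v), (vi)}&(5,23,27)/60&91/8640\\
\text{(iii), (iv), (v)}&(1,2,2)/6&5/432\\
\text{(i), (iii), (vi)}&(3,17,17)/36&17/1296\\
\text{(ii), (iii), (iv)}&(1,1,1)/3&1/54\\
\text{(ii), (iii), (vi)}&(2,2,2)/3&4/27
\end{array}
\]
The last column is increasing. By Lemma~\ref{lem:concave}, the minimum of
$\varphi$ on the polytope is attained at a vertex. So
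$\det M\ge\varphi(a,b,c)\ge\frac7{729}$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barnes} E.~S. Barnes, \emph{Minkowski's fundamental inequality
for reduced positive quadratic forms}, J. Austral. Math. Soc. Ser. A
\textbf{26} (1978), 46--52.

\bibitem{Conway} J.~H. Conway, \emph{The sensual (quadratic) form}, Carus
Math. Monographs 26, Math. Assoc. America, 1997.

\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Four-dimensional
lattices with the same theta series}, Internat. Math. Res. Notices (1992),
no.~4, 93--96.

\bibitem{SPLAG} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings,
lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{EN} A.~G. Earnest and G.~Nipp, \emph{On the theta series of
positive quaternary quadratic forms}, C. R. Math. Rep. Acad. Sci. Canada
\textbf{13} (1991), 33--38.

\bibitem{GL} E.~Z. Goren and J.~R. Love, \emph{On elements of prescribed
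norm in maximal orders of a quaternion algebra}, Canad. J. Math.,
published online 2024; arXiv:2307.16828.

\bibitem{Gross} B.~H. Gross, \emph{Heights and the special values of
$L$-series}, Number theory (Montreal, 1985), CMS Conf. Proc. 7, Amer.
Math. Soc., 1987, 115--187.

\bibitem{HH} J.~S. Hsia and D.~C. Hung, \emph{Theta series of ternary and
quaternary quadratic forms}, Invent. Math. \textbf{73} (1983), 151--156.

\bibitem{Kit73} Y.~Kitaoka, \emph{Quaternary even positive definite
quadratic forms of prime discriminant}, Nagoya Math. J. \textbf{52}
(1973), 147--161.

\bibitem{Kit77} Y.~Kitaoka, \emph{Positive definite quadratic forms with
the same representation numbers}, Arch. Math. \textbf{28} (1977),
495--497.

\bibitem{Kneser} M.~Kneser, \emph{Lineare Relationen zwischen
Darstellungsanzahlen quadratischer Formen}, Math. Ann. \textbf{168}
(1967), 31--39.

\bibitem{LWZ} Y.~Luo, T.~Wang and H.~Zhou, \emph{On trace-zero norm forms
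of orders of rational quaternion algebras with applications},
arXiv:2610.14613 (2026).

\bibitem{Milnor} J.~Milnor, \emph{Eigenvalues of the Laplace operator on
certain manifolds}, Proc. Nat. Acad. Sci. U.S.A. \textbf{51} (1964), 542.

\bibitem{Quebbemann} H.-G. Quebbemann, \emph{Atkin--Lehner eigenforms and
strongly modular lattices}, Enseign. Math. (2) \textbf{43} (1997), 55--65.

\bibitem{Sch90} A.~Schiemann, \emph{Ein Beispiel positiv definiter
quadratischer Formen der Dimension $4$ mit gleichen Darstellungszahlen},
Arch. Math. \textbf{54} (1990), 372--375.

\bibitem{Sch97} A.~Schiemann, \emph{Ternary positive definite quadratic
forms are determined by their theta series}, Math. Ann. \textbf{308}
(1997), 507--517.

\bibitem{Voight} J.~Voight, \emph{Quaternion algebras}, Graduate Texts in
Mathematics 288, Springer, 2021.

\bibitem{Witt} E.~Witt, \emph{Eine Identit\"at zwischen Modulformen
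zweiten Grades}, Abh. Math. Sem. Hansischen Univ. \textbf{14} (1941),
323--337.

\end{thebibliography}

\end{document}
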